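\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LUC}{\mathrm{LUC}(\mathbb{G})}
\newcommand{\LG}{\mc{L}(G)}
\newcommand{\LOQ}{L_1(\mathbb{G})}
\newcommand{\LTQ}{L_2(\mathbb{G})}
\newcommand{\LIQ}{L_{\infty}(\mathbb{G})}
\newcommand{\LIQH}{L_{\infty}(\hat{\mathbb{G}})}
\newcommand{\BLTQ}{\mc{B}(L_2(\mathbb{G}))}
\newcommand{\TCQ}{\mc{T}(L_2(\mathbb{G}))}
\newcommand{\vphi}{\varphi}
\newcommand{\Gam}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\mathbin{\bar{\otimes}}}
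\newcommand{\id}{\iota}
\newcommand{\h}[1]{\hat{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Amenability and module injectivity]{Amenability and module injectivity of locally compact quantum groups via the Hahn--Banach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L67, 46M10; Secondary 43A07, 46H25}

\begin{abstract}
Crann and Neufang proved that a locally compact quantum group $\G$ is amenable precisely when $\LIQH$ is injective as a right, or as a left, operator module over the trace class convolution algebra $\TCQ$. We give a short proof of this theorem, and of its companion on covariant conditional expectations, directly from the definitions. The main observation is that a right module map into $\LIQH$ is determined by a single scalar functional, to which the Hahn--Banach theorem applies.
\end{abstract}

\maketitle

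\section{Introduction}

A discrete group $G$ is amenable exactly when its von Neumann algebra $\LG$ is injective. For locally compact groups injectivity is too weak a condition, since it holds whenever $G$ is separable and connected \cite[Corollary 7]{C}, and Lau and Paterson identified the missing ingredient as inner amenability \cite[Corollary 3.2]{LP}. Two further ways of recovering amenability apply to every locally compact quantum group $\G$. So\l tan and Viselter ask for a conditional expectation $\BLTQ\to\LIQH$ that sends $\LIQ$ to central elements \cite[Theorem 3]{SV}. Crann and Neufang ask for one that commutes with a natural action of the trace class $\TCQ$ \cite[Theorem 4.2]{CN}, and from this they deduce that $\G$ is amenable if and only if $\LIQH$ is an injective right, or equivalently left, operator $\TCQ$-module \cite[Theorem 5.1]{CN}. The purpose of this paper is to give a simpler proof of these two theorems of Crann and Neufang, in their full generality.

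The original argument has two layers. The first uses a representation on $\BLTQ$ of the Banach algebra $\LUC^*$, with its Arens product, and a theorem of Hu, Neufang and Ruan on the range of that representation \cite[Proposition 6.5, Theorem 7.1]{HNR}. It produces an expectation for the right action and, from a two-sided invariant mean, one for the left action. The second layer reduces injectivity to the existence of module retractions from $\mc{CB}(\TCQ,\LIQH)$, through an operator space version of \cite[Proposition 1.7]{DP}, and constructs these retractions on $\BLTQ\oten\LIQH$. Crann later obtained the required property of the range from a commutation relation between the convolution products of $\G$ and $\h{\G}$ \cite[Corollary 4.3]{Cr}. The later treatments of injective modules over quantum groups in \cite{Cr,DR} also pass through retractions of this kind.

None of these tools is needed below. To extend a right module map into $\LIQH$, we compose it with a state, extend the resulting functional by the Hahn--Banach theorem, and read off a module map from the extension. To extend a left module map, we average. Both converses follow by applying injectivity to the single inclusion $\C1\subseteq\LIQ$, and a two-line annihilator argument takes the place of the range theorem.

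Several ingredients are not new. The formula for the expectation attached to a mean, and the computation of its range, are those of \cite[Theorem 3.3]{BT} and \cite[Theorem 3]{SV}; applying the formula to a mean on $\LUC$ comes from \cite{CN}. The passage from functionals to module maps is standard. It underlies the representation in \cite{HNR}, and it is used in the proof of \cite[Proposition 2.3]{Cr}, where a module map is recovered by evaluation at an adjoined unit. Our point is that for $\LIQH$ any state does the work of that unit. Averaging along an asymptotically invariant net goes back to Day \cite{Day}; see Lau \cite{Lau} for preduals of von Neumann algebras. Testing injectivity on the constants is the familiar way to obtain a mean from the trivial module $\C$ (compare \cite{DR}).

Section 2 lists the three structural facts about quantum groups on which we rely. In section 3 we describe the actions of $\TCQ$ and prove two short lemmas on module maps. Section 4 treats covariant conditional expectations, and section 5 contains the proof of the module theorem. The further results of \cite{CN}, such as those on injectivity of $\BLTQ$, are not used.

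\section{Preliminaries}

Throughout, $\G$ is a locally compact quantum group in the sense of Kustermans and Vaes \cite{KV1,KV2}. We write $\LIQ$ for its von Neumann algebra, $\LOQ$ for the predual, and $\Gam$ for the co-multiplication. Both $\LIQ$ and the dual algebra $\LIQH$ act on the Hilbert space $\LTQ$. We use the following facts from the basic theory; see \cite{KV2} for the first and third, and \cite[Proposition 3.4]{VD} for the second.
\begin{enumerate}
\item[(Q1)] The right fundamental unitary $V\in\LIQH'\oten\LIQ$ satisfies $V_{12}V_{13}V_{23}=V_{23}V_{12}$, and $\Gam(x)=V(x\ten1)V^*$ for $x\in\LIQ$. Its slices $(\id\ten f)(V)$, $f\in\LOQ$, generate the von Neumann algebra $\LIQH'$.
\item[(Q2)] $\LIQ\cap\LIQH=\C1$.
\item[(Q3)] The unitary antipode $R$ is a $*$-anti-automorphism of $\LIQ$ with $(R\ten R)\circ\Gam=\Sigma\circ\Gam\circ R$, where $\Sigma$ is the flip.
\end{enumerate}

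For $x\in\LIQ$ and $f\in\LOQ$, put $f\star x=(\id\ten f)\Gam(x)$ and $x\star f=(f\ten\id)\Gam(x)$. With the conventions of \cite{CN}, a state $m$ on $\LIQ$ is a \emph{left}, respectively \emph{right}, \emph{invariant mean} if
\[
m(f\star x)=f(1)m(x),\quad\text{respectively}\quad m(x\star f)=f(1)m(x),
\]
for all $x$ and $f$. By (Q3), the map $m\mapsto m\circ R$ exchanges the two kinds of means, and $\G$ is called \emph{amenable} when they exist.

We need only the most basic notions from operator space theory \cite{ER}. A \emph{right operator module} over a completely contractive Banach algebra $\mc{A}$ is an operator space $Z$ with a right $\mc{A}$-action such that
\[
\norm{[z_{ij}\cdot a_{kl}]}\leq\norm{[z_{ij}]}\,\norm{[a_{kl}]}
\]
for all square matrices $[z_{ij}]$ over $Z$ and $[a_{kl}]$ over $\mc{A}$. The left-handed notion is symmetric. By a \emph{morphism} we mean a completely contractive module map.

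\section{$\LUC$ and Module Maps}

We regard $\TCQ$ as the operator space predual of $\BLTQ$. By (Q1), the formula $\Gam^r(x)=V(x\ten1)V^*$ extends $\Gam$ to a co-associative, injective, normal $*$-homomorphism
\[
\Gam^r:\BLTQ\to\BLTQ\oten\LIQ.
\]
Thus $\om\rhd\tau=(\om\ten\tau)\circ\Gam^r$ makes $\TCQ$ a completely contractive Banach algebra, and all modules below are over this algebra. Its dual $\BLTQ$ is an operator module on both sides, with commuting actions
\[
x\rhd\om=(\om\ten\id)\Gam^r(x)\in\LIQ,\qquad \om\rhd x=(\id\ten\om)\Gam^r(x).
\]
In terms of the duality,
\begin{equation}\label{dual}
\la x\rhd\om,\tau\ra=\la x,\om\rhd\tau\ra=\la\tau\rhd x,\om\ra\qquad(x\in\BLTQ,\ \om,\tau\in\TCQ).
\end{equation}

Both $\LIQ$ and $\LIQH$ are submodules on either side. For the first, we have
\begin{equation}\label{onM}
x\rhd\om=x\star f,\qquad\om\rhd x=f\star x\qquad(x\in\LIQ,\ f=\om|_{\LIQ}),
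\end{equation}
and every $f\in\LOQ$ is such a restriction. For the second, (Q1) shows that $x\ten1$ commutes with $V$ exactly when $x\in\LIQH$. In other words,
\begin{equation}\label{fixed}
\LIQH=\{x\in\BLTQ:\Gam^r(x)=x\ten1\},
\end{equation}
and so
\begin{equation}\label{onN}
\h{x}\rhd\om=\om(\h{x})1,\qquad\om\rhd\h{x}=\om(1)\h{x}\qquad(\h{x}\in\LIQH,\ \om\in\TCQ).
\end{equation}

Let $\LUC$ be the closed linear span of $\LIQ\star\LOQ$. This is an operator system stable under the right action, so right invariant means on it are defined as before. As observed in \cite[Proposition 5.3]{HNR},
\begin{equation}\label{luc}
\BLTQ\rhd\TCQ\subseteq\LUC.
\end{equation}
Indeed, $x\rhd(\om\rhd\tau)=(x\rhd\om)\rhd\tau$ lies in $\LIQ\star\LOQ$, and the products $\om\rhd\tau$ span a dense subspace of $\TCQ$ because their annihilator is $\ker\Gam^r=0$.

For the rest of the paper we fix a normal state $\om_0\in\TCQ$. Our first lemma turns functionals into module maps, and the second turns module maps into means.

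\begin{lem}\label{transpose}
Let $Z$ be a right operator module, and let $\vphi$ be a bounded linear functional on a subspace of $Z$ containing $Z\cdot\TCQ$. Then
\[
\la\Theta_\vphi(z),\om\ra=\vphi(z\cdot\om)\qquad(z\in Z,\ \om\in\TCQ)
\]
defines a right module map $\Theta_\vphi:Z\to\BLTQ$ with $\norm{\Theta_\vphi}_{cb}\leq\norm{\vphi}$.
\end{lem}

\begin{proof}
A functional satisfies $\norm{\vphi}_{cb}=\norm{\vphi}$, so $\norm{[\vphi(z_{ij}\cdot\om_{kl})]}\leq\norm{\vphi}\,\norm{[z_{ij}]}\,\norm{[\om_{kl}]}$. This is the norm estimate. The module property follows from (\ref{dual}):
\[
\la\Theta_\vphi(z\cdot\om),\tau\ra=\vphi(z\cdot(\om\rhd\tau))=\la\Theta_\vphi(z),\om\rhd\tau\ra=\la\Theta_\vphi(z)\rhd\om,\tau\ra.\qedhere
\]
\end{proof}

\begin{lem}\label{mean}
Let $\Psi:\LIQ\to\LIQH$ be a unital contraction which is a left (respectively, right) module map. Then $m=\om_0\circ\Psi$ is a left (respectively, right) invariant mean on $\LIQ$.
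\end{lem}

\begin{proof}
Being unital and contractive, $m$ is a state. Let $x\in\LIQ$ and $\om\in\TCQ$. In the left case, (\ref{onN}) gives $m(\om\rhd x)=\om(1)m(x)$, which is left invariance by (\ref{onM}). In the right case, it gives
\[
m(x\rhd\om)=\om(\Psi(x)).
\]
By (\ref{onM}), the left side is zero whenever $\om$ vanishes on $\LIQ$. Since $\LIQ$ is weak* closed, it must contain $\Psi(x)$. Hence $\Psi(x)$ is a scalar by (Q2), namely $m(x)1$, and the displayed identity becomes $m(x\rhd\om)=\om(1)m(x)$.
\end{proof}

\section{Covariant Injectivity}

We can now prove \cite[Theorem 4.2]{CN}. As usual, a conditional expectation is a projection of norm one onto a von Neumann subalgebra.

\begin{defn}
A conditional expectation $E:\BLTQ\to\LIQH$ is \emph{covariant} if it is a right $(\TCQ,\rhd)$-module map.
\end{defn}

\begin{thm}[Crann--Neufang]\label{covariant}
For every locally compact quantum group $\G$, these conditions are equivalent:
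\begin{enumerate}
\item $\G$ is amenable;
\item $\LUC$ carries a right invariant mean;
\item $\LIQH$ is the range of a covariant conditional expectation on $\BLTQ$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ A right invariant mean on $\LIQ$ restricts to one on $\LUC$.

$(2)\Rightarrow(3)$ Given such a mean $m$, Lemma \ref{transpose} and (\ref{luc}) provide a morphism $E=\Theta_m$ of the right module $\BLTQ$. For $x\in\BLTQ$ and $\om,\tau\in\TCQ$, invariance of $m$ gives
\[
\la\Gam^r(E(x)),\om\ten\tau\ra=m((x\rhd\om)\rhd\tau)=\tau(1)\,m(x\rhd\om)=\la E(x)\ten1,\om\ten\tau\ra,
\]
so $E(x)\in\LIQH$ by (\ref{fixed}). For $\h{x}\in\LIQH$ we have $\la E(\h{x}),\om\ra=m(\om(\h{x})1)=\om(\h{x})$ by (\ref{onN}). Thus $E$ is a completely contractive projection onto $\LIQH$.

$(3)\Rightarrow(1)$ Apply Lemma \ref{mean} to the restriction of the expectation to $\LIQ$.
\end{proof}

\begin{remark}
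The assignment $m\mapsto\Theta_m$ is a bijection from the means in (2) onto the expectations in (3). It is injective by the definition of $\LUC$. If $E$ is a covariant conditional expectation, then $m=\om_0\circ E|_{\LUC}$ is a right invariant mean by Lemma \ref{mean}, and $m(x\rhd\om)=\om(E(x))$ for all $x\in\BLTQ$ by (\ref{onN}). Hence $E=\Theta_m$.
\end{remark}

\section{Injective Modules}

A submodule $Y$ of an operator module $Z$ is \emph{admissible} if there is a completely contractive linear projection $P$ of $Z$ onto $Y$, which need not be a module map. An operator module $X$ is \emph{injective} if, for each admissible $Y\subseteq Z$, every morphism $Y\to X$ extends to a morphism $Z\to X$. This agrees with the definition in \cite{CN}, because a morphism with a completely contractive left inverse is a complete isometry onto an admissible submodule. The main theorem, \cite[Theorem 5.1]{CN}, reads as follows.

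\begin{thm}[Crann--Neufang]\label{main}
For every locally compact quantum group $\G$, these conditions are equivalent:
\begin{enumerate}
\item $\G$ is amenable;
\item $\LIQH$ is an injective right operator $(\TCQ,\rhd)$-module;
\item $\LIQH$ is an injective left operator $(\TCQ,\rhd)$-module.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ Let $Y\subseteq Z$ be right operator modules and $\Psi:Y\to\LIQH$ a morphism. By the Hahn--Banach theorem, $\om_0\circ\Psi$ extends to a functional $\vphi$ on $Z$ with $\norm{\vphi}\leq\norm{\Psi}\leq1$. For $y\in Y$ and $\om\in\TCQ$, (\ref{onN}) gives
\[
\la\Theta_\vphi(y),\om\ra=\om_0(\Psi(y\cdot\om))=\om_0(\Psi(y)\rhd\om)=\la\Psi(y),\om\ra.
\]
So the morphism $\Theta_\vphi:Z\to\BLTQ$ of Lemma \ref{transpose} extends $\Psi$. If $E$ is the covariant expectation constructed in Theorem \ref{covariant}, then $E\circ\Theta_\vphi:Z\to\LIQH$ is a morphism extending $\Psi$.

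$(1)\Rightarrow(3)$ Let $m$ be a left invariant mean on $\LIQ$. Since the two actions commute, the state $\mu(x)=m(x\rhd\om_0)$ on $\BLTQ$ satisfies $\mu(\tau\rhd x)=\tau(1)\mu(x)$. Choose a net of normal states $\om_i$ converging weak* to $\mu$. By (\ref{dual}),
\begin{equation}\label{day}
\om_i\rhd\tau-\tau(1)\om_i\longrightarrow0\quad\text{weakly}\qquad(\tau\in\TCQ).
\end{equation}
Let $Y$ be an admissible submodule of a left operator module $Z$, with projection $P$, and let $\Psi:Y\to\LIQH$ be a morphism. Define complete contractions $\Psi_i:Z\to\LIQH$ by
\[
\Psi_i(z)=\Psi P(\om_i\cdot z).
\]
Each of them extends $\Psi$, since $\Psi_i(y)=\om_i\rhd\Psi(y)=\Psi(y)$ for $y\in Y$ by (\ref{onN}). By weak* compactness, a subnet converges pointwise weak* to a complete contraction $\tilde{\Psi}:Z\to\LIQH$ extending $\Psi$. For fixed $z$, the linear map $\om\mapsto\Psi P(\om\cdot z)$ is bounded, hence weakly continuous. Applying it to (\ref{day}) shows that $\Psi_i(\tau\cdot z)-\tau(1)\Psi_i(z)\to0$ weakly. Therefore
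\[
\tilde{\Psi}(\tau\cdot z)=\tau(1)\tilde{\Psi}(z)=\tau\rhd\tilde{\Psi}(z),
\]
and $\tilde{\Psi}$ is a morphism.

$(2)\Rightarrow(1)$ and $(3)\Rightarrow(1)$ On either side, $\C1$ is an admissible submodule of $\LIQ$, with projection $x\mapsto\om_0(x)1$. The inclusion $\C1\to\LIQH$ is a morphism, so by injectivity it extends to a unital morphism $\LIQ\to\LIQH$. Lemma \ref{mean} now yields an invariant mean.
\end{proof}

When $\LIQ=L_\infty(G)$ we have $\LIQH=\LG$, and the two theorems specialize as follows.

\begin{cor}
Amenability of a locally compact group $G$ is equivalent to the existence of a covariant conditional expectation $\mc{B}(L_2(G))\to\LG$, and to the injectivity of $\LG$ as a right, or as a left, operator $(\mc{T}(L_2(G)),\rhd)$-module.
\end{cor}

The left-handed expectation of \cite[Theorem 4.7]{CN}, which is an ingredient of the original proof, becomes a consequence.

\begin{cor}
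$\G$ is amenable exactly when some conditional expectation $\BLTQ\to\LIQH$ is a left $(\TCQ,\rhd)$-module map.
\end{cor}

\begin{proof}
If $\G$ is amenable, then $\LIQH\subseteq\BLTQ$ is admissible by Theorem \ref{covariant}, and Theorem \ref{main} extends the identity of $\LIQH$ to a morphism of left modules on $\BLTQ$. The converse follows from Lemma \ref{mean}.
\end{proof}

\begin{remark}
The proof of $(1)\Rightarrow(2)$ uses neither admissibility nor the matrix norms of $\Psi$. It therefore shows that, for amenable $\G$, every bounded right module map $\Psi$ into $\LIQH$, defined on any submodule of $Z$, extends to a module map on $Z$ with completely bounded norm $\norm{\Psi}$.

In $(1)\Rightarrow(3)$, any completely contractive linear extension of $\Psi$ may replace $\Psi P$. One always exists: extend $\Psi$ to a complete contraction $Z\to\BLTQ$ by the Arveson--Wittstock theorem \cite[Theorem 4.1.5]{ER}, and compose with $E$. So Theorem \ref{main} remains true if admissibility is dropped from the definition of injectivity. This last statement can also be deduced from Theorems \ref{covariant} and \ref{main} by \cite[Proposition 2.3]{Cr}.
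\end{remark}

\end{document}
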